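\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the equivariant Hilbert basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the equivariant Hilbert basis theorem of Erman, Sam, and Snowden from the classical Hilbert basis theorem and polynomial division.
\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act on a scheme $X$. We call $X$ {\bf topologically $G$-noetherian} if its $G$-stable closed subsets satisfy the descending chain condition. Many schemes that are far from noetherian have this property. Here are two basic instances:
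\begin{itemize}
\item Affine space with countably many coordinates over a field has it for the infinite symmetric group. This goes back to Cohen \cite{cohen}; see also \cite{aschenbrenner,hillar}.
\item Duals of polynomial representations of $\GL_\infty$ have it for $\GL_\infty$, by a theorem of Draisma \cite{draisma}.
\end{itemize}
Erman, Sam, and Snowden showed that the property ascends along finite type morphisms, so that each such example gives rise to many more.

\begin{theorem}[{\cite[Theorem 1.1]{ess}}] \label{thm:main}
Let a group $G$ act on schemes $X$ and $S$, and let $f \colon X \to S$ be an equivariant morphism of finite type. If $S$ is topologically $G$-noetherian, then so is $X$.
\end{theorem}

The group is arbitrary, and the schemes need not be quasi-compact or quasi-separated.

The proof in \cite{ess} runs a transfinite induction on the dimensions of the components of the geometric fibers, inside a noetherian induction on $S$. To set it up, one needs generic flatness, openness of flat maps of finite presentation, noetherian approximation, and several theorems on how components and their dimensions vary in families. The purpose of this note is to give a proof that needs none of these. Beyond the basic language of schemes, its only input is that $\bQ[x_1,\ldots,x_d]$ is a noetherian ring.

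\subsection{Overview of proof}

We work with one descending chain of closed subsets of $X$ throughout. A leading term argument shows that any such chain stabilizes over some non-empty open subset of the base, whatever the base may be (Proposition~\ref{prop:generic}). Now suppose that the chain is $G$-stable, and let $E_n \subseteq S$ be the set of points over which it has not stabilized by step $n$. The closures of the $E_n$ are eventually equal to one closed set $T$. The chain cannot stabilize over any non-empty open subset of $T$, so $T$ must be empty.

\subsection{Relation to previous work}

For trivial $G$, the theorem is due to Ohm and Pendleton \cite{ohm}; Hanna and Johnson \cite{hanna} extended their result to noetherian subspaces of a spectrum. The idea of shrinking the base until the family behaves as it would over a field is the guiding one in \cite{ess}. An argument without a group, in which a chain is made stationary over an open set and the complement is handled by noetherian induction, appears in \cite{gabber}.

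Lemma~\ref{lem:affine} is a topological form of generic finite presentation \cite[Tag 052B]{stacks}, and we claim no novelty for its method. Inverting leading coefficients was used by Vasconcelos \cite{vasconcelos} to obtain generic freeness, and Blechschmidt \cite{blechschmidt} combined it with Dickson's lemma to treat arbitrary reduced rings. Our contribution is the observation that this small fact, applied once to the whole chain, already gives Theorem~\ref{thm:main}. None of the results just mentioned is used below.

\section{Preliminaries from algebraic geometry}

No group appears in this section. A {\bf chain} in a scheme $X$ is a sequence $Z_\bullet=(Z_1 \supseteq Z_2 \supseteq \cdots)$ of closed subsets. Given $f \colon X \to S$ and $U \subseteq S$, we say that $Z_\bullet$ {\bf stabilizes over $U$} if $Z_n \cap f^{-1}(U)$ is independent of $n$ for $n \gg 0$. It then stabilizes over every subset of $U$ as well.

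We order the monomials in $x_1,\ldots,x_d$ lexicographically. This is a well-order compatible with multiplication. A non-zero polynomial is {\bf monic} if the coefficient of its leading (that is, largest) monomial is $1$.

\begin{lemma} \label{lem:affine}
Let $S$ be a non-empty reduced scheme. Then every chain $Z_\bullet$ in $\bA^d_S$ stabilizes over some non-empty open subset of $S$.
\end{lemma}

\begin{proof}
To each non-empty affine open $U=\Spec(A)$ of $S$ we attach two ideals:
\begin{itemize}
\item $I(U) \subseteq A[x_1,\ldots,x_d]$ consists of the polynomials that vanish at all points of $Z_n \cap \bA^d_U$ for some $n$. It is an ideal because the $Z_n$ decrease.
\item $M(U) \subseteq \bQ[x_1,\ldots,x_d]$ is generated by the leading monomials of the monic elements of $I(U)$.
\end{itemize}
If $V \subseteq U$ is a non-empty affine open, then a monic element of $I(U)$ restricts to a monic element of $I(V)$ with the same leading monomial, so $M(U) \subseteq M(V)$. Since $\bQ[x_1,\ldots,x_d]$ is noetherian, we can choose $U=\Spec(A)$ with $M(U)$ maximal, and then monic $p_1,\ldots,p_r \in I(U)$ whose leading monomials $m_1,\ldots,m_r$ generate $M(U)$. (We allow $r=0$.)

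We claim that the $p_i$ generate $I(U)$. If not, take $q \in I(U) \setminus (p_1,\ldots,p_r)$ whose leading monomial $m$ is as small as possible, and let $c \neq 0$ be its leading coefficient. As $A$ is reduced, $V=\Spec(A[1/c])$ is non-empty, and $q/c$ is a monic element of $I(V)$. Hence $m$ lies in $M(V)$, which equals $M(U)$ by maximality, and so some $m_i$ divides $m$. But then $q-c(m/m_i)p_i$ belongs to $I(U) \setminus (p_1,\ldots,p_r)$ and has a smaller leading monomial than $q$. This contradiction proves the claim.

Choose $N$ so that $p_1,\ldots,p_r$ all vanish on $Z_N \cap \bA^d_U$. By the claim, all of $I(U)$ vanishes there. Each $Z_n \cap \bA^d_U$ is the zero locus of a subset of $I(U)$, and therefore contains $Z_N \cap \bA^d_U$. Thus $Z_\bullet$ stabilizes over $U$.
\end{proof}

\begin{proposition} \label{prop:generic}
Let $X \to S$ be a morphism of finite type, with $S$ non-empty. Then every chain $Z_\bullet$ in $X$ stabilizes over some non-empty open subset of $S$.
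\end{proposition}

\begin{proof}
We may restrict to a non-empty affine open of $S$, and base change to $S_{\mathrm{red}}$ does not alter the topological spaces. So assume that $S$ is affine and reduced. Then $X$ has a finite open cover $X_1,\ldots,X_k$ in which each $X_j$ is a closed subscheme of an affine space over $S$. We regard $Z_\bullet \cap X_j$ as a chain in that affine space. Starting from $U_0=S$, apply Lemma~\ref{lem:affine} over $U_{j-1}$ to get a non-empty open $U_j \subseteq U_{j-1}$ over which $Z_\bullet \cap X_j$ stabilizes. All $k$ of these chains stabilize over $U_k$, and hence so does their union $Z_\bullet$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_\bullet$ be a chain of $G$-stable closed subsets of $X$, and put
\[
Z=\bigcap_{n \ge 1} Z_n, \qquad E_n=f(Z_n \setminus Z).
\]
The sets $E_n$ are $G$-stable and decreasing, and so are their closures. By the hypothesis on $S$, there is an $N$ and a closed set $T \subseteq S$ such that $\overline{E_n}=T$ for all $n \ge N$.

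Suppose that $T$ is non-empty. Give it the reduced subscheme structure, and apply Proposition~\ref{prop:generic} to the finite type morphism $X \times_S T \to T$ and the chain $Z_\bullet \cap f^{-1}(T)$. We obtain a non-empty open subset $U$ of $T$ and an $n \ge N$ with $Z_n \cap f^{-1}(U)=Z \cap f^{-1}(U)$. This says that $U$ does not meet $E_n$, which is impossible since $E_n$ is dense in $T$.

Therefore $T$ is empty. So $E_N$ is empty, that is, $Z_N=Z$, and the chain stabilizes.
\end{proof}

\begin{remark}
The group served only to make the closures $\overline{E_n}$ stabilize; in particular, $U$ did not have to be $G$-stable. The theorem thus remains true if $G$ merely acts by homeomorphisms on the underlying spaces of $X$ and $S$, compatibly with $f$.
\end{remark}

\end{document}
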